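\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\Gal}{\mathrm{Gal}}
\begin{document}

\title{Odd eigensystems and orthogonal Galois groups of minus type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction : why odd degrees}

This article deals with the following case of the inverse Galois problem.

{\bf Question 1.1.} \emph{Fix an even integer $n\geq 8$ and a prime $\ell$. Is the simple group $\PO^-_n(\ell^k)$ a Galois group over $\Q$ for infinitely many $k$}?

We first fix some terms and say what is known.

Let $q$ be odd. A non-degenerate quadratic space of even dimension $n$ over $\F_q$ has \emph{plus type} if it is a sum of hyperbolic planes. Otherwise it has \emph{minus type}; this happens exactly when $(-1)^{n/2}\det$ is not a square. The commutator subgroup of its special orthogonal group $\SO^{\pm}_n(q)$ is $\Omega^{\pm}_n(q)$, and $\PO^-_n(q)$ is the twisted Chevalley group ${}^2D_{n/2}(q)$. When $4$ divides $n$, one has (\cite{KL}, \S 2.5)
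\[\SO^-_n(q)=\{\pm1\}\times\Omega^-_n(q),\qquad \Omega^-_n(q)\simeq \PO^-_n(q).\]

The orthogonal groups realized by rigidity and by middle convolution have either a bounded exponent $k$ or a rank which grows with $q$ (\cite{MM}, \cite{DR}). Unbounded exponents in fixed rank were reached by Wiese \cite{W} for type $A_1$, and by Khare, Larsen and Savin (\cite{KLS1}, \cite{KLS2}) for types $B$, $C$ and $G_2$. Their method, which we also use, is to prescribe a supercuspidal component at an auxiliary prime, so that the local Galois group forces the image modulo $\ell$ to be large. For type $D$ and odd $\ell$, Zenteno \cite{Z} showed in this way that at least one of
\[\PO^{\pm}_n(\ell^k),\quad \mathrm{PSO}^{\pm}_n(\ell^k),\quad \mathrm{PO}^{\pm}_n(\ell^k),\quad \mathrm{PGO}^{\pm}_n(\ell^k)\]
is a Galois group over $\Q$ for infinitely many $k$. His theorem does not say which one.

The minus sign is hard to keep, for the following reason.

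{\bf Lemma 1.2.} \emph{Let $V$ be a non-degenerate quadratic space of even dimension over $\F_q$. Then $V\otimes\F_{q^f}$ has minus type if and only if $V$ has minus type and $f$ is odd.}

\begin{proof} A non-square of $\F_q$ becomes a square in $\F_{q^f}$ exactly when $f$ is even.
\end{proof}

A local condition can impose the minus sign over the finite field generated by the local data. But the Hecke eigenvalues generate an unknown extension of that field, and if its degree is even the sign is lost. We overcome this when $4$ divides $n$.

{\bf Theorem 1.3.} \emph{Let $n\geq 8$ be divisible by $4$ and let $\ell$ be an odd prime. For every integer $t\geq1$ there is an odd integer $j\geq 1$ such that $\PO^-_n(\ell^{tj})$ is a Galois group over $\Q$. In particular, Question $1.1$ has a positive answer for $(n,\ell)$.}

One can also fix the exponent and vary the characteristic, as in \cite{DW} for type $A_1$ and in \cite{ADSW} for type $C$.

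{\bf Theorem 1.4.} \emph{Let $n\geq 8$ be divisible by $4$ and let $k\geq 1$. Then $\PO^-_n(\ell^k)$ is a Galois group over $\Q$ for all $\ell$ in a set of primes of positive density.}

The fields obtained are ramified at no finite prime other than $\ell$ and one auxiliary prime $r$.

In view of (1.2), the heart of the matter is this :

{\bf Question 1.5.} \emph{Can one find, with a prescribed supercuspidal type at $r$, a system of Hecke eigenvalues whose residue field has odd degree over the field of that type}?

We answer it by counting (2.5). On a definite orthogonal group we choose a type, attached to an anisotropic torus, for which the space of automorphic forms has odd dimension (2.7). A Frobenius automorphism permutes the eigensystems in this space and so has an orbit of odd length. The count rests on the agreement between the denominator of a mass formula and the order of a finite reductive group, a phenomenon which goes back to Minkowski (see \cite{Serre}). Galois representations are attached in \S 3 and their images are determined in \S\S 4--5. The auxiliary primes are chosen in \S 6.

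{\bf Remark 1.6.} Question 1.1 is not settled here for $\ell=2$, nor for $n\equiv2$ mod $4$. Our count requires $r\equiv5$ mod $8$, which for $\ell=2$ defeats the proof of irreducibility in (5.1). For $n\equiv 2$ mod $4$, a definite group is an outer form and the representations do not lie in $\SO_n$. We have no control of the odd factor $j$ in (1.3).

In \S 3 we use the endoscopic classification for even orthogonal groups. The results on which \cite{Arthur} was conditional are supplied by the preprints \cite{AGIKMS} and \cite{HD}.

\section{An odd number of eigenforms}

2.1. From now on $n=4m$ with $m\geq 2$. Let $c(n)\geq n+1$ be the constant of (4.2). A triple $(p_1,p_2,r)$ of distinct primes is called \emph{admissible} if $p_1,p_2>c(n)$ and

--- $r$ has order $n-2$ modulo $p_1$, and $r\equiv-1$ mod $p_2$;

--- $r\equiv 5$ mod $8$, and $r\equiv 1$ modulo every odd prime $\leq n+1$.

Then $r>n+1$ and $p_1$ divides $r^{2m-1}+1$. We fix an admissible triple until the end of \S 5.

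2.2. Let $\mathcal{O}$ be a maximal order in the definite quaternion algebra over $\Q$ of discriminant $r$. With the form $\mathrm{Trd}(x\bar y)$ it is an even lattice of determinant $r^2$. Put
\[\Lambda=E_8^{m/2}\quad(m\ \mathrm{even}),\qquad \Lambda=E_8^{(m-1)/2}\perp\mathcal{O}\quad(m\ \mathrm{odd}),\]
and $G=\SO(\Lambda\otimes\Q)$. This is an inner form of the split group $\SO_n$, and $G(\mathbf{R})$ is compact.

For a prime $v\neq r$, the lattice $\Lambda_v$ is a sum of hyperbolic planes and $K_v=\SO(\Lambda_v)$ is hyperspecial. The same holds at $r$ if $m$ is even. If $m$ is odd, $\Lambda_r$ is the sum of $2m-2$ hyperbolic planes, of a unimodular anisotropic plane $N$, and of $N$ with its form multiplied by $r$.

Let $K_r$ be the subgroup of $\SO(\Lambda_r)$ acting with determinant $1$ on $\Lambda_r^{\vee}/\Lambda_r$. It is a parahoric subgroup containing $-1$, with reductive quotient
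\[\overline{G}=\SO^+_n\quad (m\ \mathrm{even}),\qquad \overline{G}=\SO^-_{n-2}\times\SO^-_2\quad(m\ \mathrm{odd})\]
over $\F_r$. Put $K=\prod_vK_v$.

2.3. In both cases $\overline{G}$ contains $\SO^-_{n-2}\times\SO^-_2$. So it has an anisotropic maximal torus $T=T_1\times T_2$, where $T_1(\F_r)$ and $T_2(\F_r)$ are the groups of elements of norm $1$ in
\[\F_{r^{n-2}}/\F_{r^{2m-1}}\quad\mathrm{and}\quad \F_{r^2}/\F_r.\]
They are cyclic of orders $r^{2m-1}+1$ and $r+1$.

Choose a character $\chi_i$ of $T_i(\F_r)$ of order $p_i$, $i=1,2$. Then $\chi_1\chi_2$ is in general position, and by \cite{DL}
\[\tau=\pm R^{\overline{G}}_T(\chi_1\chi_2)\]
is an irreducible cuspidal representation of $\overline{G}(\F_r)$ of dimension $|\overline{G}(\F_r)|_{r'}/|T(\F_r)|$. Its character vanishes at the semi-simple elements which are not conjugate into $T(\F_r)$. As $\chi_1\chi_2$ has odd order, $\tau(-1)$ is the identity. We view $\tau$ as a representation of $K$ over $\overline{\Q}$.

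2.4. Let $\mathcal{A}$ be the space of locally constant functions $G(\Q)\backslash G(\A_f)\to\overline{\Q}$ and let
\[M=\mathrm{Hom}_K(\tau,\mathcal{A}).\]

For $v\neq r$, let $T_{v,i}$ be the spherical Hecke operator whose Satake transform is the character of the $i$-th exterior power of the standard representation of the dual group $\SO_n$. It has coefficients in $\Z[1/v]$, since half the sum of the positive roots of $G$ is a character \cite{Gross}.

A common eigenvector of these operators in $M$, with eigenvalues $a_{v,i}$, defines a family of polynomials
\[P=(P_v)_{v\neq r},\qquad P_v=\sum_{i=0}^n(-1)^ia_{v,i}X^{n-i}.\]
We call $P$ an \emph{eigensystem}. Its \emph{multiplicity} is the dimension of its generalized eigenspace in $M$. The eigensystems are finite in number, their coefficients all lie in one number field, and $P_v$ is integral away from $v$.

{\bf Theorem 2.5.} \emph{Suppose that $\sigma\in\Gal(\overline{\Q}/\Q)$ inverts the $p_1$-th roots of unity and fixes the $p_2$-th roots of unity. Then $\sigma^eP=P$ for some eigensystem $P$ and some odd integer $e\geq 1$.}

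For the proof, let $g_1,\dots,g_h$ represent $G(\Q)\backslash G(\A_f)/K$. The finite group $\Gamma_i=G(\Q)\cap g_iKg_i^{-1}$ preserves the even lattice $\Lambda_i=g_i\Lambda$. It maps to $\overline{G}(\F_r)$ by $\gamma\mapsto\overline{\gamma}$, the reduction of $g_i^{-1}\gamma g_i$.

{\bf Lemma 2.6.} \emph{If $\gamma\in\Gamma_i$ and $\gamma\neq\pm1$, then $\mathrm{tr}\,\tau(\overline{\gamma})=0$.}

\begin{proof} The prime factors of the order of $\gamma$ are at most $n+1<r$. So $\overline{\gamma}$ is semi-simple and has the same order as $\gamma$. Assume that the trace is not zero. Then $\overline{\gamma}$ is conjugate into $T(\F_r)$.

By (2.1), each of $r^{2m-1}+1$ and $r+1$ is $\equiv 2$ mod $4$ and has no odd prime factor $\leq n+1$. So $\gamma$ is an involution and, after replacing $\gamma$ by $-\gamma$ if necessary, $\overline{\gamma}$ is conjugate to $(1,-1)\in T_1\times T_2$.

The lattice $L=\{x\in\Lambda_i,\ \gamma x=-x\}$ therefore has rank $2$. At $r$ it is isometric to $N$, or to $N$ scaled by $r$, where $N$ is the unimodular anisotropic plane. Let $\delta>0$ be its determinant.

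--- \emph{The integer $\delta$ is a square }:

Its valuation at $r$ is $0$ or $2$. At an odd prime $v\neq r$, $L_v$ is an orthogonal summand of a unimodular lattice, so $v\nmid\delta$. At $2$, $L_2$ is primitive in the unimodular lattice $\Lambda_{i,2}$, so that
\[L_2^{\vee}=\tfrac12(1-\gamma)\Lambda_{i,2}\subset\tfrac12L_2.\]
Hence $8\nmid\delta$. As $L$ is even of rank $2$, $\delta\equiv0$ or $3$ mod $4$. So the valuation of $\delta$ at $2$ is $0$ or $2$.

Since $r\equiv1$ mod $4$, $-\delta$ is a square in $\Q_r$. So $L\otimes\Q_r$ is isotropic, which is a contradiction.
\end{proof}

{\bf Lemma 2.7.} \emph{The dimension of $M$ is odd.}

\begin{proof} Evaluation at the $g_i$ identifies $M$ with the sum of the spaces of $\Gamma_i$-invariant linear forms on $\tau$. By (2.6),
\[\dim M=2\dim\tau\cdot\sum_i\frac{1}{|\Gamma_i|}.\]

Let $d$ run through the degrees $2,4,\dots,n-2$ and $2m$ of the Weyl group. The Tamagawa number of $G$ is $2$, and the mass formula for parahoric level (\cite{GHY}, \S 2) reads
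\[\sum_i\frac{1}{|\Gamma_i|}=2\prod_d\frac{|\zeta(1-d)|}{2}\cdot\frac{\prod_d(r^d-1)}{|\overline{G}(\F_r)|_{r'}}.\]
Hence
\[\dim M=\frac{4}{(r^{2m-1}+1)(r+1)}\prod_d\frac{|\zeta(1-d)|\,(r^d-1)}{2}.\]

Every $d$ is even. So $\mathrm{ord}_2\,\zeta(1-d)=-1-\mathrm{ord}_2\,d$, by von Staudt's theorem. As $r\equiv5$ mod $8$, one has $\mathrm{ord}_2(r^d-1)=2+\mathrm{ord}_2\,d$. Thus every factor of the product is a $2$-adic unit, and so is the factor in front.
\end{proof}

2.8. \emph{Proof of Theorem} 2.5.

Let $\theta$ be conjugation by the reflection in a root of a summand $E_8$ of $\Lambda$. This automorphism of $G$ preserves each $K_v$. It fixes the operators $T_{v,i}$, since the exterior powers are representations of $\mathrm{O}_n$.

On $\overline{G}$, $\theta$ acts through an isometry of determinant $-1$ of the space of dimension $n$, if $m$ is even, and of the space of dimension $n-2$, if $m$ is odd. Another such isometry is the conjugation of $\F_{r^{n-2}}$ over $\F_{r^{2m-1}}$, whose determinant is $(-1)^{2m-1}$. It inverts $T_1$ and centralizes $T_2$. The two isometries differ by an element of $\overline{G}(\F_r)$, so
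\[\tau\circ\theta\simeq\pm R^{\overline{G}}_T(\chi_1^{-1}\chi_2)\simeq\sigma\tau.\]

It follows that $f\mapsto\sigma\circ f\circ\theta$ is a $\sigma$-linear bijection of the $\tau$-isotypic part of $\mathcal{A}$, and it commutes with the $T_{v,i}$. So $P\mapsto\sigma P$ permutes the eigensystems and preserves their multiplicities. If every orbit had even length, $\dim M$ would be even, contrary to (2.7). \hfill$\square$

\section{Galois representations}

3.1. We use four known results.

1) (\cite{Arthur} and \cite{Taibi} for $m$ even, \cite{CZ2} and \cite{Shin} in general.) Let $\pi$ be an automorphic representation of $G$. There are self-dual cuspidal representations $\Pi_j$ of $\GL_{n_j}$ over $\Q$ and integers $d_j\geq 1$, with $\sum n_jd_j=n$, such that the parameter $\boxplus_j\Pi_j[d_j]$ has the infinitesimal character of $\pi_{\infty}$ and almost all the Satake parameters of $\pi$. If every $d_j$ is $1$, then at each prime $v$ the Langlands parameter of $\pi_v$, viewed in $\GL_n$, is that of $\boxplus_j\Pi_{j,v}$. (The results of \cite{CZ2} concern the full orthogonal group. One applies them to an automorphic representation whose restriction contains $\pi$.)

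2) Let $\pi_r$ be a supercuspidal representation of $G(\Q_r)$ and $\kappa$ a self-dual supercuspidal representation of $\GL_d(\Q_r)$. If the induced representation $\kappa|\det|\rtimes\pi_r$ is reducible, then the parameter of $\kappa$ is a summand of that of $\pi_r$. For quasi-split groups this is in \cite{Moeglin}. In general the reducibility gives a pole of the Plancherel measure at $s=1$, and the claim follows from the expression of that measure by $\gamma$-factors of the parameters \cite{CZ1}.

3) (\cite{LS}, \S\S 7--8.) An irreducible representation $\pi_r$ of $G(\Q_r)$ which contains $\tau$ is supercuspidal of depth zero. The semi-simple class dual to $\chi_1\chi_2$ has as characteristic polynomial the product of two irreducible self-dual polynomials $Q_1,Q_2$ over $\F_r$. They have degrees $n-2$ and $2$, and the roots of $Q_i$ have order $p_i$. For $i=1,2$, the two self-dual depth zero supercuspidal representations of $\GL_{\deg Q_i}(\Q_r)$ attached to $Q_i$ have reducibility points $1$ and $1/2$ against $\pi_r$.

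4) (\cite{BLGGT}, Theorem 2.1.1.) A regular algebraic, essentially self-dual, cuspidal representation of $\GL_d$ over $\Q$ has a semi-simple $\ell$-adic Galois representation, compatible with the local Langlands correspondence at every prime $v\neq\ell$.

{\bf Proposition 3.2.} \emph{Let $P$ be an eigensystem and $\lambda$ a place of $\overline{\Q}$ above an odd prime $\ell\notin\{p_1,p_2,r\}$. There are a non-degenerate quadratic space $V$ of dimension $n$ over $\overline{\F}_{\ell}$ and a continuous homomorphism}
\[\overline{\rho}:\Gal(\overline{\Q}/\Q)\to\SO(V)\]
\emph{with the following properties.}

i) \emph{At every prime $v\neq\ell,r$ it is unramified, and the Frobenius has characteristic polynomial $P_v$ mod $\lambda$.}

ii) \emph{The image of an inertia group at $r$ is generated by an element $s$ of order $p_1p_2$ with eigenvalues}
\[\zeta_1^{r^j}\quad(j\in\Z/(n-2)\Z),\qquad \zeta_2,\quad\zeta_2^{-1},\]
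\emph{where $\zeta_i$ is a primitive $p_i$-th root of unity.}

\begin{proof} --- \emph{Change of weight }:

Let $U$ be the representation of $G$ of highest weight $(2m,2m-1,\dots,1)$. Its infinitesimal character has the eigenvalues $\pm1,\pm3,\dots,\pm(n-1)$ in the standard representation of the dual group.

Let $K'\subset K$ be the kernel of $K\to G(\F_{\ell})$. As $\ell$ is odd, the component of $K'$ at $\ell$ is torsion free, so $K'$ acts freely on $G(\Q)\backslash G(\A_f)$. Take the ring of integers of a large finite extension of $\Q_{\ell}$, with uniformizer $\varpi$. Over it choose a $K$-stable lattice $\tau^{\circ}$ in the dual of $\tau$ and a model $U^{\circ}$ of $U$ as a representation of $\SO(\Lambda_{\ell})$. Consider the module of functions
\[f:G(\Q)\backslash G(\A_f)\to U^{\circ}\otimes\tau^{\circ},\qquad f(gk)=(k_{\ell}^{-1}\otimes k_r^{-1})f(g),\quad k\in K'.\]

Because $K'$ acts freely, the formation of this module commutes with reduction modulo $\varpi$. And $K'$ acts trivially on $U^{\circ}/\varpi$. So the reduction is, as a module over the $T_{v,i}$ with $v\neq\ell,r$, a sum of copies of the space of forms modulo $\varpi$ of trivial weight, level $K'$ and type $\tau$. It thus contains an eigenvector with the eigenvalues of $P$ mod $\lambda$.

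By the lemma of Deligne and Serre (\cite{DS}, 6.11), there is an automorphic representation $\pi$ of $G$ of weight $U$, unramified at the primes $v\neq\ell,r$, whose Satake polynomials there are congruent to the $P_v$, and such that $\pi_r$ contains $\tau$.

--- \emph{The $\ell$-adic representation }:

Apply (3.1), 1) to $\pi$. No two eigenvalues of the infinitesimal character differ by $1$, so every $d_j$ is $1$. Each $\Pi_j$ has a symmetric set of distinct odd integers as its infinitesimal character. So $n_j$ is even and $\Pi_j|\det|^{1/2}$ is regular algebraic. By (3.1), 4) there is a semi-simple $\ell$-adic representation $\rho$ of dimension $n$ which matches the parameter of $\pi_v$ at every prime $v\neq\ell$.

By (3.1), 2) and 3), the parameter of $\pi_r$ contains irreducible tame self-dual representations $\phi_1,\phi_2$ of dimensions $n-2$ and $2$. On $\phi_i$ a generator of tame inertia has distinct eigenvalues of order $p_i$, forming one orbit under $x\mapsto x^r$. For reasons of dimension the parameter is $\phi_1\oplus\phi_2$. It is orthogonal and $\phi_1\not\simeq\phi_2$, so both $\phi_i$ are orthogonal.

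--- \emph{Reduction }:

Let $\overline{\rho}$ be the semi-simplified reduction of $\rho$, acting on $V$. It satisfies i), and it satisfies ii) because $\ell\neq p_1,p_2$. By Cebotarev and Brauer--Nesbitt it is self-dual of determinant $1$. So $V$ carries a non-degenerate invariant bilinear form.

Under the decomposition group at $r$, $V$ is the sum of the reductions of $\phi_1$ and $\phi_2$. These are irreducible, orthogonal and not isomorphic. Hence every invariant bilinear form on $V$ is symmetric.
\end{proof}

\section{Two lemmas}

Let $\ell$ be odd and let $V$ be a non-degenerate quadratic space of even dimension $n\geq8$ over $\overline{\F}_{\ell}$. By a \emph{rotation} we mean a diagonalizable element of $\SO(V)$ with eigenvalues $\zeta,\zeta^{-1},1,\dots,1$, where $\zeta\neq\pm1$. Linear groups containing such elements have been classified in greater generality (see \cite{GS}). The case we need has a short proof.

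{\bf Lemma 4.1.} \emph{A Lie subalgebra $\mathfrak{h}$ of $\mathfrak{so}(V)$ which acts irreducibly on $V$ and is normalized by a rotation $u$ equals $\mathfrak{so}(V)$.}

\begin{proof} Identify $\mathfrak{so}(V)$ with $\wedge^2V$ by $(a\wedge b)x=(b,x)a-(a,x)b$. Write $V=\langle e,f\rangle\perp V_0$, where $ue=\zeta e$, $uf=\zeta^{-1}f$ and $(e,f)=1$. The eigenspaces of $u$ on $\mathfrak{h}$ give
\[\mathfrak{h}=(e\wedge A)\oplus\mathfrak{h}_0\oplus(f\wedge B),\qquad \mathfrak{h}_0\subset\langle e\wedge f\rangle\oplus\wedge^2V_0,\]
for some subspaces $A,B$ of $V_0$, which are stable under $\mathfrak{h}_0$.

The subspace $\langle e,f\rangle+A+B$ is $\mathfrak{h}$-stable, so $A+B=V_0$. If $A$ were totally isotropic, the proper subspace $\langle f\rangle+A$ would be $\mathfrak{h}$-stable. So there are $a,a'\in A$ with $(a,a')\neq0$.

For $b\in B$, the element $[e\wedge a,f\wedge b]$ of $\mathfrak{h}_0$ sends $a'$ to $(a,a')b-(b,a')a$. Hence $b\in A$. By symmetry $A=B$, and so $A=B=V_0$. Finally, the brackets of $e\wedge V_0$ with $f\wedge V_0$ span $\langle e\wedge f\rangle\oplus\wedge^2V_0$.
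\end{proof}

{\bf Lemma 4.2.} \emph{There is a constant $c(n)\geq n+1$, independent of $\ell$, with the following property. Let $\Gamma\subset\SO(V)$ be a finite, irreducible and primitive group which contains a rotation $u$ of prime order $>c(n)$. Then $V$ has a form $V_1$ over a finite field, on which a non-zero multiple of the quadratic form is rational, such that $\Omega(V_1)$ is a normal subgroup of $\Gamma$.}

\begin{proof} --- \emph{The element $u$ preserves no tensor decomposition }:

Suppose that $u=u_1\otimes u_2$ on $V=W_1\otimes W_2$, where $\dim W_i\geq 2$. The $u_i$ are diagonalizable. Neither is a scalar, since $u$ has a simple eigenvalue. As $u_1$ is not a scalar, $u-1$ is non-zero on $W_1\otimes w$ for every eigenvector $w$ of $u_2$. So $\dim W_2\leq\mathrm{rank}(u-1)=2$. Likewise $\dim W_1\leq 2$, which contradicts $n\geq8$.

--- \emph{The group $\Gamma$ has an irreducible normal subgroup $S$ of Lie type containing $u$ }:

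By Larsen and Pink (\cite{LP}, Theorem 0.2), $\Gamma$ has normal subgroups $\Gamma_3\subset\Gamma_2\subset\Gamma_1$ such that $(\Gamma:\Gamma_1)$ is bounded in terms of $n$, $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $\ell$, $\Gamma_2/\Gamma_3$ is abelian, and $\Gamma_3$ is an $\ell$-group. We take $c(n)$ larger than this bound, so that $u\in\Gamma_1$.

Irreducibility gives $\Gamma_3=1$, and primitivity gives $\Gamma_2\subset\{\pm1\}$. Under $\Gamma_1$ the space $V$ is isotypic, by primitivity, and hence irreducible, because $u$ has a simple eigenvalue. Up to sign, $\Gamma_1$ is a central product of quasi-simple groups, and $V$ decomposes accordingly as a tensor product. So there is only one factor $S=[\Gamma_1,\Gamma_1]$. It is normal in $\Gamma$, irreducible, and contains $u$.

We also take $c(n)$ larger than the orders of the finitely many simple groups of Lie type which have an exceptional Schur multiplier or are otherwise degenerate. Then $S$ is a quotient of $H^F$, for a simply connected simple algebraic group $H$ over $\overline{\F}_{\ell}$ and a Steinberg endomorphism $F$.

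--- \emph{The group $H$ maps onto $\SO(V)$ }:

By Steinberg's theorems \cite{St}, $V$ extends to an irreducible $H$-module. This module is a tensor product of Frobenius twists of modules with $\ell$-restricted highest weight. By the first step it has a single non-trivial factor $L(\omega)$. Let $\overline{H}$ be the image of $H$ in $\GL(V)$.

The extension provided by Steinberg's theorem is self-dual, since its restriction to $H^F$ is. Its invariant bilinear form is $S$-invariant, hence proportional to the given one. So $\overline{H}\subset\SO(V)$. By Curtis's theorem (\cite{J}, II.3.15), $L(\omega)$ is irreducible under the Lie algebra of $H$. So the Lie algebra of $\overline{H}$ is irreducible on $V$, and $\overline{H}=\SO(V)$ by (4.1).

--- \emph{Conclusion }:

Now $H=\mathrm{Spin}_n$ and $L(\omega)$ is the vector representation. The symmetry of the Dynkin diagram induced by $F$ fixes $\omega$. Otherwise $n=8$, and a lift of $u$ of odd order in $H^F$ would have a fixed space of dimension $6$ on a half-spin representation. But its eigenvalues there are $\zeta^{\pm1/2}$. So $F$ defines a form $V_1$ of the quadratic space over a finite field, and the image $S$ of $H^F$ is $\Omega(V_1)$.
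\end{proof}

\section{The image}

Let $P$ and $\lambda$ be as in (3.2). Write $\F(P,\lambda)$ for the finite field generated by the coefficients of the $P_v$ mod $\lambda$, for $v\neq\ell,r$.

{\bf Proposition 5.1.} \emph{Put $\F_{q_0}=\F(P,\lambda)$. Suppose that $r$ is a square modulo $\ell$ and that some power $q$ of $q_0$ satisfies}
\[q\equiv-1\ \mathrm{mod}\ p_1,\qquad q\equiv1\ \mathrm{mod}\ p_2.\]
\emph{Then the projective image of $\overline{\rho}$ is isomorphic to $\PO^-_n(q_0)$. Moreover, $q_0\equiv1$ mod $p_2$.}

\begin{proof} Let $\Gamma$ be the image of $\overline{\rho}$. By Cebotarev's theorem, $\F_{q_0}$ is the field generated by the coefficients of the characteristic polynomials of its elements.

Let $L_j$, $j\in\Z/(n-2)\Z$, and $L_{\pm}$ be the eigenlines of $s$ for $\zeta_1^{r^j}$ and $\zeta_2^{\pm1}$. They are isotropic. Two of them are orthogonal unless their eigenvalues are inverse to each other. Put $V'=\sum L_j$ and $V''=L_++L_-$. Let $\varphi\in\Gamma$ be a Frobenius element at $r$. Since $\varphi s\varphi^{-1}=s^r$, it permutes the $L_j$ cyclically and exchanges $L_+$ and $L_-$.

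--- \emph{Every homomorphism $\Gamma\to\{\pm1\}$ is trivial on $\varphi$ }:

It is trivial on $s$, which has odd order. So it cuts out either $\Q$ or the quadratic field ramified only at $\ell$. In the latter $r$ splits, being a square modulo $\ell$.

--- \emph{The group $\Gamma$ is irreducible }:

The only proper non-zero subspaces stable under $s$ and $\varphi$ are $V'$ and $V''$, and each is the orthogonal of the other. If $\Gamma$ were reducible it would preserve $V''$. But $\varphi$ exchanges the two isotropic lines of $V''$, so it has determinant $-1$ there. This contradicts the previous step.

Consequently $V$ has a $\Gamma$-stable form $V_0$ over $\F_{q_0}$. The invariant quadratic form is unique up to a scalar, so we may take it to be rational on $V_0$. Let $\Phi$ be the Frobenius map of $V$ relative to $V_0\otimes\F_q$. It commutes with $\Gamma$ and sends the eigenline of $s$ for $x$ to the eigenline for $x^q$. So $\Phi$ fixes $L_+$ and $L_-$, and it exchanges $L_j$ with $L_{j+2m-1}$, whose eigenvalue is the inverse one.

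--- \emph{The space $V_0\otimes\F_q$ has minus type }:

It is the orthogonal sum of one hyperbolic plane, coming from $V''$, and of $2m-1$ anisotropic planes, coming from the $L_j+\Phi L_j$.

--- \emph{The group $\Gamma$ is primitive }:

Assume that $V$ is the direct sum of at least two blocks permuted transitively by $\Gamma$. As $p_1,p_2>n$, the element $s$ preserves each block. So each block is a sum of eigenlines of $s$. Let $W$ be the block containing $L_+$.

Suppose that $W$ contains some $L_j$. Since $\varphi^2$ fixes $L_+$, it preserves $W$, and so $W+\varphi W=V$. There are then exactly two blocks and $\varphi$ exchanges them. This contradicts the first step.

So $W$ is $L_+$ or $V''$. In both cases $W$ is $\Phi$-stable, and hence so is every block. If $W=L_+$, then $L_0$ is a block, but it is not $\Phi$-stable. If $W=V''$, the block containing $L_0$ is $L_0+\Phi L_0$, and it equals $\gamma V''$ for some $\gamma\in\Gamma$. Its two isotropic lines are exchanged by $\Phi$. But these lines are $\gamma L_+$ and $\gamma L_-$, which $\Phi$ fixes. Both cases are impossible.

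--- \emph{One has $\Omega(V_0)\subset\Gamma\subset\SO(V_0)$ }:

The element $u=s^{p_1}$ is a rotation of order $p_2$. By (4.2), $\Gamma$ has a normal subgroup $\Omega(V_1)$, for a form $V_1$ of $V$ over some field $\F_{q_1}$. The traces of $\Omega(V_1)$ generate $\F_{q_1}$, so $\F_{q_1}\subset\F_{q_0}$. As $\Omega(V_1)$ is irreducible on $V$, we may multiply $V_1$ by a scalar so that $V_1\otimes\F_{q_0}=V_0$. By (1.2), $V_1$ has minus type and $f=[\F_q:\F_{q_1}]$ is odd.

Let $\Phi_1$ be the Frobenius map relative to $V_1$, so that $\Phi_1^f=\Phi$. For $\gamma\in\Gamma$, the isometry $\gamma^{-1}\Phi_1\gamma\Phi_1^{-1}$ centralizes $\Omega(V_1)$, so it is $\pm1$. It is $1$, because $f$ is odd and $\Phi$ commutes with $\gamma$. Hence $\Gamma\subset\SO(V_1)$. This gives $q_1=q_0$ and $V_1=V_0$.

Since $\SO^-_n(q_0)=\{\pm1\}\times\Omega^-_n(q_0)$, the first assertion follows. The characteristic polynomial of $u$ has coefficients in $\F_{q_0}$, so $q_0\equiv\pm1$ mod $p_2$. As $q_0^f=q\equiv1$ mod $p_2$ and $f$ is odd, the sign is $+$.
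\end{proof}

\section{Choice of the primes}

6.1. \emph{Proof of Theorem} 1.3.

Let $k_0>\max(6,c(n))$ be an odd multiple of $t(2m-1)$. By Zsigmondy's theorem there are primes $p_1$ and $p_2$ modulo which $\ell$ has orders $2k_0$ and $k_0$. Both exceed $c(n)$, and $n-2=2(2m-1)$ divides $p_1-1$. By Dirichlet's theorem there is a prime $r\equiv1$ mod $\ell$ such that $(p_1,p_2,r)$ is admissible.

Let $\lambda$ be a place of $\overline{\Q}$ above $\ell$, and let $\sigma$ be the $k_0$-th power of a Frobenius element at $\lambda$. It inverts the $p_1$-th roots of unity and fixes the $p_2$-th roots of unity. By (2.5), $\sigma^eP=P$ for an eigensystem $P$ and an odd $e$.

So $\F(P,\lambda)=\F_{\ell^k}$ with $k$ dividing $k_0e$, and (5.1) applies with $q=\ell^{k_0e}$. It shows that $\PO^-_n(\ell^k)$ is a Galois group over $\Q$ and that $\ell^k\equiv1$ mod $p_2$. Thus $k_0$ divides $k$. So $k$ is an odd multiple of $k_0$, and hence of $t$. \hfill$\square$

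6.2. \emph{Proof of Theorem} 1.4.

Choose distinct primes $p_1,p_2>c(n)$ with $p_1\equiv1$ mod $2k(n-2)$ and $p_2\equiv1$ mod $k$, and complete them to an admissible triple $(p_1,p_2,r)$. Choose $\sigma_0\in\Gal(\overline{\Q}/\Q)$ which fixes $\sqrt r$, acts with order $2k$ on the $p_1$-th roots of unity, and acts with order $k$ on the $p_2$-th roots of unity. By (2.5) applied to $\sigma_0^k$, there are an eigensystem $P$ and an odd $e$ with $\sigma_0^{ke}P=P$.

Let $E$ be a Galois number field containing $\sqrt r$, the $p_1p_2$-th roots of unity and the coefficients of $P$. The finitely many conjugates of $P$ remain distinct modulo $\lambda$ for all large $\ell$, even when the polynomial at $\ell$ is omitted. For such $\ell$, the degree of $\F(P,\lambda)$ over $\F_{\ell}$ is the length of the orbit of $P$ under the Frobenius of $\lambda$ in $\Gal(E/\Q)$. If this Frobenius is a power of $\sigma_0$, then $r$ is a square modulo $\ell$.

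Let $a$ be the length of the orbit of $P$ under $\sigma_0$; it divides $ke$. Apply (5.1) to one large $\ell$ with Frobenius $\sigma_0$, taking $q_0=\ell^a$ and $q=\ell^{ke}$. One finds that $\ell^a\equiv1$ mod $p_2$, so that $k$ divides $a$. Hence $a=ke'$ with $e'$ odd.

We now pass to a power of $\sigma_0$, as in \cite{DW}. By Cebotarev's theorem, the primes $\ell$ having a place $\lambda$ with Frobenius $\sigma_0^{e'}$ in $\Gal(E/\Q)$ form a set of positive density. The orbit of $P$ under $\sigma_0^{e'}$ has length $k$. So for all large $\ell$ in this set,
\[\F(P,\lambda)=\F_{\ell^k},\qquad \ell^k\equiv-1\ \mathrm{mod}\ p_1,\qquad \ell^k\equiv1\ \mathrm{mod}\ p_2.\]
By (5.1), $\PO^-_n(\ell^k)$ is a Galois group over $\Q$. \hfill$\square$

\end{document}
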